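\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bargaining with revocable commitments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players delegate the play of a finite game to reaction rules, which each can rewrite at random times. There are no enforceable agreements and no behavioral types. We show that when revisions are frequent and rules are sufficiently fine, all Markov perfect equilibria give approximately the same payoffs. The limit is Nash's variable-threat solution, with bargaining weights inversely proportional to the revision rates. The result holds in every game in which no single action secures its owner's highest payoff. It covers mixed equilibria, needs no assumption on tie-breaking, and comes with an explicit error bound. It extends to stochastic games with transfers.
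\end{abstract}

\section{Introduction}

Conditional commitments make cooperation possible, but they leave its terms open. If each player can hand his decisions to a program that reacts to the other's program, a folk theorem applies \citep{tennenholtz,kkls}. In their list of open problems, \citet[Section 7]{barasz} observe that natural cooperative programs
\begin{quote}\small
transform any finite game between themselves into a coordination or bargaining game, but do not provide insight on how to resolve those sorts of conflicts.
\end{quote}
Repeated games have the same difficulty, even when the players can sign enforceable contracts. As \citet{ap07} put it:
\begin{quote}\small
Theory is silent with regard to how the surplus is likely to be split, because a folk theorem applies.
\end{quote}
They obtain a unique prediction, the variable-threat solution of \citet{nash}, by combining contracts with behavioral types. That prediction is sensitive to the types. Allowing for types that cannot be told apart at once, \citet{wolitzky} finds that
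\begin{quote}\small
whether reputation effects emerge in repeated games with contracts depends on details of the prior distribution over behavioral types other than its support.
\end{quote}

This paper solves the selection problem for two players whose commitments can be revised, using neither contracts nor types. Each player has a rule that maps the opponent's way of playing to his own. At Poisson times he may replace it with any other rule. A commitment is therefore unilateral and short-lived, and either player can walk away from an arrangement at his next revision.

Our main result is that Markov perfect equilibrium payoffs collapse to one point as revisions become frequent, provided rules are fine enough. The point is Nash's variable-threat solution. Each player's bargaining weight is proportional to the mean time between his revisions, so the slower player is the stronger one. Nash derived his solution by assuming that threats and agreements are both enforced. Here threats bind only briefly and agreements are never enforced. We know of no earlier complete-information model in which Markov perfection alone selects this solution without enforceable agreements.

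We begin with two games with two actions each (Section \ref{sec:two}). In a prisoner's dilemma, mutual cooperation is selected unless the revision rates are far apart. In an extortion game, a player is paid for not using a strictly dominated action, although the static equilibrium is already efficient.

The general argument (Section \ref{sec:general}) has two parts. One concerns threats. A player can write a rule that makes one offer and answers everything else with a threat. His opponent can refuse and make a counteroffer, but the first player can then simply keep his rule. Comparing the costs of these two refusals leads to Nash's zero-sum game of threats.

The other part concerns deadlock. An accepted offer can be abandoned later. Moreover, a player who is indifferent among several replies can use his choice to punish an opponent whose rule merely contains an efficient outcome. Mixed equilibria are full of such indifferences, so they cannot be assumed away. We show that convexity of the feasible set makes these punishments impossible to sustain. Section \ref{sec:ext} extends the result to richer commitments and to stochastic games.

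Our revision protocol is the one that \citet{lz} use for a pricing duopoly, here applied to an arbitrary game and with unequal rates. We also use their reduction from rules to outcomes, their worst rule, and their device of keeping a second-best entry in reserve. Revisable algorithms were studied earlier by \citet{salcedo}, and short-run commitment through asynchronous moves by \citet{mt}. \citet{levine} argues that reliably communicated commitments break the folk theorem in favor of efficiency. \citet{as} and \citet{lm} select the efficient outcome in games where there is no conflict over which efficient outcome to play. Section \ref{sec:comp} discusses the closest papers in more detail.

The link between timing and bargaining power goes back to \citet{rubinstein} and \citet{brw}, and arguing from extreme continuation values goes back to \citet{ss}. \citet{bw} and \citet{bh} study bargaining with endogenous threats when agreements are binding. \citet{mw} select among self-enforcing agreements by imposing axioms on the negotiation. \citet{pei} studies commitment in bargaining with an endogenous status quo.

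\section{Model}

\subsection{Game and plans}

Two players have finite action sets $A_1,A_2$, each with at least two elements, and payoffs $u=(u_1,u_2)$ on $A=A_1\times A_2$. Throughout, $j$ denotes the opponent of $i$. Let $F$ be the convex hull of $u(A)$, and let $D=\max_i(\max u_i-\min u_i)$.

The game is played in short cycles of $N\ge2$ rounds. A \emph{plan} of player $i$ is a list $x_i=(x_i^1,\dots,x_i^N)$ of mixed actions whose probabilities are multiples of $1/N$. Let $X_i$ be the finite set of plans. An \emph{outcome} is a pair $x\in X=X_1\times X_2$, and it yields the flow payoff
\[
u(x)=\frac1N\sum_{k=1}^N u(x_1^k,x_2^k)\in F .
\]

\subsection{Rules and revisions}

A \emph{rule} of player $i$ is a map $s_i:X_j\to X_i$. Its graph is
\[
\Gamma(s_i)=\{x\in X: x_i=s_i(x_j)\}.
\]
A \emph{configuration} is a triple $(x,s_1,s_2)$ with $x\in\Gamma(s_1)\cap\Gamma(s_2)$, so that neither rule calls for a change of plan.

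Time is continuous. Player $i$ receives revision opportunities at Poisson rate $\mu_i$, independently of player $j$. At a revision he observes $s_j$ and chooses a \emph{reply}: an outcome $x\in\Gamma(s_j)$ together with a rule $s_i$ such that $x\in\Gamma(s_i)$. In words, he picks a plan, the opponent's rule answers it, and he installs any rule that keeps the result in place. The new configuration lasts until the next revision. Both players discount at rate $r>0$, and player $i$'s payoff is $\E\int_0^\infty re^{-rt}u_i(x(t))\,dt$.

\subsection{Remarks on the assumptions}

Three features of the model matter for what follows. First, rules react instantly, and the reviser chooses the rest point. Second, a rule reacts to the opponent's plan, including the probabilities in it. This suits programs that can inspect each other. Section \ref{sec:rich} says when pure actions are enough.

Third, $N$ measures how finely the surplus can be divided, and we will need it to be large relative to the revision rates. A condition of this kind is to be expected. With a fixed smallest unit of money, even alternating-offer bargaining between patient players has many equilibria \citep{vsw}.

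\subsection{Payoffs and Markov perfect equilibria}

A revision by $i$ overwrites both the outcome and his old rule, so only $s_j$ is payoff relevant to him. A \emph{Markov strategy} assigns to each $s_j$ a distribution $\sigma_i(s_j)$ over replies. A \emph{Markov perfect equilibrium}, or simply an equilibrium, is a subgame perfect equilibrium in such strategies.

Let $V_i(s_j)$ be player $i$'s continuation payoff when he is about to revise against $s_j$. Let $W_i(s_i)$ be his continuation payoff when $j$ is about to revise against $s_i$. His payoff in a configuration is
\begin{equation}\label{eq:pi}
\pi_i(x,s_1,s_2)=\frac{r\,u_i(x)+\mu_iV_i(s_j)+\mu_jW_i(s_i)}{r+\mu_1+\mu_2}.
\end{equation}
In equilibrium, $V_i(s_j)$ is the maximum of $\pi_i$ over $i$'s replies, and $W_i(s_i)$ is the expectation of $\pi_i$ over $j$'s reply. Put
\[
\eps_i=\frac{r}{r+\mu_j},\qquad \delta_i=1-\eps_i=\frac{\mu_j}{r+\mu_j}.
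\]
Rearranging \eqref{eq:pi} gives
\begin{align}
V_i(s_j)&=\max_{\text{replies }(x,s_i)}\big\{\eps_iu_i(x)+\delta_iW_i(s_i)\big\},\label{eq:V}\\
W_i(s_i)&=\E\big[\eps_ju_i(x)+\delta_jV_i(s_j)\big],\qquad (x,s_j)\sim\sigma_j(s_i),\label{eq:W}
\end{align}
where $\sigma_i(s_j)$ is supported on the maximizers in \eqref{eq:V}. By the one-shot deviation principle these conditions characterize equilibrium. When $\mu_1=\mu_2$ they also describe the discrete-time game in which the players revise in turn.

\subsection{Nash's variable-threat solution}

In Nash's model the players first choose mixed actions as threats. These determine a disagreement point $d$, and the players then agree on the point $v\ge d$ of $F$ that maximizes $(v_1-d_1)^{\theta_1}(v_2-d_2)^{\theta_2}$. We take the weights
\[
\theta_i=\frac{\mu_j}{\mu_1+\mu_2}.
\]
We work with the standard description of the resulting payoff by a supporting line and a zero-sum game (see \citealp{shapley69}, and \citealp[Chapter 8]{myerson}). Write $\val$ for the mixed value of a matrix game in which player 1 maximizes.

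\begin{definition}\label{def:nash}
A point $\nu\in F$ is the variable-threat solution, with supporting vector $\lambda$, if $\lambda_1,\lambda_2>0$, $\lambda_1+\lambda_2=1$, and
\begin{gather}
\lambda\cdot v\le\lambda\cdot\nu\quad\text{for all }v\in F,\label{eq:supp}\\
\mu_1\lambda_1\nu_1-\mu_2\lambda_2\nu_2=\val(\mu_1\lambda_1u_1-\mu_2\lambda_2u_2).\label{eq:val}
\end{gather}
\end{definition}

We call the zero-sum game in \eqref{eq:val} the \emph{threat game}. The definition depends on the revision rates only through $\theta$. A solution exists under a condition that holds for generic payoffs.

\medskip\noindent\textbf{Assumption 1.} Neither player has an action that gives him his highest payoff against every action of the opponent.

\begin{lemma}\label{lem:exist}
Under Assumption 1, a pair $(\nu,\lambda)$ as in Definition \ref{def:nash} exists.
\end{lemma}

The point $\nu$ is unique. This is classical, and it also follows from Theorem \ref{th:main} below, which applies to every such pair.

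\section{Two actions: a dilemma and an extortion game}\label{sec:two}

Consider the games in Table \ref{tab:games}. In the second game, player 1 can inflict damage $d>0$ at a cost $c>0$ to himself, and player 2 can pay him $B\ge d$.

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline
$1\backslash2$&Cooperate&Defect\\\hline
Cooperate&$2,\,2$&$0,\,3$\\\hline
Defect&$3,\,0$&$1,\,1$\\\hline
\end{tabular}\qquad
\begin{tabular}{|c|c|c|}\hline
$1\backslash2$&Keep&Pay\\\hline
Pass&$0,\,0$&$B,\,-B$\\\hline
Harm&$-c,\,-d$&$B-c,\,-B-d$\\\hline
\end{tabular}
\caption{A prisoner's dilemma and an extortion game.}\label{tab:games}
\end{table}

In the dilemma, Defect is dominant in the threat game for every $\lambda$. So \eqref{eq:val} reads $\mu_1\lambda_1(\nu_1-1)=\mu_2\lambda_2(\nu_2-1)$, which gives
\[
\nu=(2,2)\ \text{ if }\tfrac13\le\theta_1\le\tfrac23,\qquad
\nu=\big(1+\tfrac32\theta_1,\;1+3\theta_2\big)\ \text{ if }\theta_1>\tfrac23 ,
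\]
and symmetrically if $\theta_1<\frac13$. Our theorem thus selects mutual cooperation exactly when neither player revises more than twice as often as the other.

In the extortion game, $\lambda=(\frac12,\frac12)$ and Keep is dominant in the threat game. Hence
\[
\nu_1=-\nu_2=\max\{0,\;\theta_1d-\theta_2c\}.
\]
With equal rates and $d>c$, player 1 collects $(d-c)/2$. Nash bargaining from the static equilibrium would give him $0$, and Nash bargaining from the minmax point would give him $d/2$.

The following informal calculation explains the formula. Suppose that player 1's rule demands a flow $p$ and harms otherwise. If player 2 refuses, she loses $d-p$ per unit of time until player 1 next revises, which takes $1/\mu_1$ on average. If player 1 then ignores her counteroffer, he loses $p+c$ per unit of time for a further $1/\mu_2$. He can hold out as long as $(p+c)/\mu_2\le(d-p)/\mu_1$, that is, as long as $p\le\theta_1d-\theta_2c$.

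\section{General games}\label{sec:general}

\subsection{Main result}

Let $K=(\mu_1+\mu_2)/r$ measure the frequency of revisions relative to impatience.

\begin{theorem}\label{th:main}
Suppose $r\le\min\{\mu_1,\mu_2\}$, and let $(\nu,\lambda)$ be as in Definition \ref{def:nash}.
\begin{enumerate}
\item A Markov perfect equilibrium exists.
\item In every Markov perfect equilibrium, and from every configuration, the payoffs satisfy
\[
\lambda_i\,|\pi_i-\nu_i|\;\le\;D\left(\frac r{\mu_1}+\frac r{\mu_2}+\frac{7|A|K^2}{N}\right),\qquad i=1,2 .
\]
\end{enumerate}
\end{theorem}

Combining the theorem with Lemma \ref{lem:exist} gives the selection result.

\begin{corollary}\label{cor:limit}
Suppose Assumption 1 holds, and fix the ratio $\mu_1/\mu_2$. If $K\to\infty$ and $N/K^2\to\infty$, the set of Markov perfect equilibrium payoffs converges to the single point $\nu$.
\end{corollary}

Because the bound holds from every configuration, neither the initial rules nor the identity of the first mover matters in the limit. Assumption 1 cannot simply be dropped. If $u_1$ is constant, every strategy of player 1 is optimal, and player 2's payoff is in general indeterminate.

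\subsection{Proof of Theorem \ref{th:main}}

Existence and all the lemmas are proved in Part A of the appendix. Here we give the structure of the argument for part 2. Section \ref{sec:red} passes from rules to outcomes. Section \ref{sec:dead} shows that mutually beneficial outcomes are worth at least their flow payoffs. Section \ref{sec:threat} uses this to show that each player can secure almost $\nu_i$.

Assume $D>0$, since otherwise there is nothing to prove. Replacing $u_i$ by $\lambda_i(u_i-\nu_i)$ leaves the equilibria unchanged, and each payoff still has range at most $D$. In these units
\begin{equation}\label{eq:norm}
0\in F,\qquad v_1+v_2\le0\ \text{ on }F,\qquad u_i\ge-D,\qquad \val(\mu_1u_1-\mu_2u_2)=0 .
\end{equation}
Put $\eta=|A|D/N$ and $\gamma=3K\eta$. The next lemma is all that we need to know about plans.

\begin{lemma}\label{lem:rich}\leavevmode
\begin{enumerate}
\item[(a)] For every $v\in F$ there are three outcomes $z$, any two of which differ in both coordinates, such that $u_i(z)\ge v_i-\eta$ for $i=1,2$. We call them the \emph{copies} of $v$.
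\item[(b)] Each player $i$ has a plan $t_i$ such that $\mu_iu_i(y)\ge\mu_ju_j(y)-(\mu_1+\mu_2)\eta$ for every outcome $y$ with $y_i=t_i$.
\end{enumerate}
\end{lemma}

\subsubsection{From rules to outcomes}\label{sec:red}

Fix an equilibrium. For a rule $s$ of player $i$, let $P(s)$ be the vector with coordinates $P_i(s)=W_i(s)$ and $P_j(s)=V_j(s)$. By \eqref{eq:V} and \eqref{eq:W},
\begin{equation}\label{eq:P}
P(s)=\E\big[\eps_ju(x)+\delta_jP(s')\big],\qquad (x,s')\sim\sigma_j(s).
\end{equation}
Iterating shows that $P(s)\in F$.

Following \citet{lz}, define the value to the reviser of choosing the outcome $x$:
\[
U_i(x)=\eps_iu_i(x)+\delta_i\max\{W_i(s):x\in\Gamma(s)\}.
\]
Then $V_i(s_j)=\max_{x\in\Gamma(s_j)}U_i(x)$, and player $i$ only selects outcomes that attain this maximum. Let
\[
m_i=\min_{s_j}V_i(s_j),
\]
and let $\underline s_j$ be a rule of $j$ that attains the minimum. Every outcome on its graph has $U_i\le m_i$.

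For a rule $s$ of player $i$ and an outcome $z$, let $s[z]$ be the rule that answers $z_j$ with $z_i$ and otherwise agrees with $s$. Let $\ell(s)$ be the lowest value of $u_i(x)$ among the outcomes that $j$ selects with positive probability against $s$.

\begin{lemma}\label{lem:offer}
For every rule $s$ of player $i$ and every outcome $z$:
\begin{enumerate}
\item[(a)] $W_i(s)\ge\eps_j\ell(s)+\delta_jm_i$;
\item[(b)] $W_i(s)\ge\ell(s)$;
\item[(c)] if $U_j(z)>m_j$, then $U_i(z)\ge u_i(z)$.
\end{enumerate}
\end{lemma}

Part (b) does some of the work of a contract. Once the opponent selects an outcome, player $i$ can keep it in place at his own next revision.

\subsubsection{Ruling out deadlock}\label{sec:dead}

Call an outcome $z$ \emph{stable} if $U_i(z)\ge u_i(z)$ for both players. Lemma \ref{lem:offer}(c) leaves open the possibility that an outcome is good for both players and yet neither wants it, because each expects to be punished for holding it. The next lemma excludes this.

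\begin{lemma}\label{lem:dead}
If $v\in F$ and $v_i\ge m_i+\gamma$ for $i=1,2$, then at least two of the three copies of $v$ are stable.
\end{lemma}

The idea is as follows. In a deadlock, any outcome that one player strictly prefers to his worst option must be very bad for the other. Otherwise the other could escape punishment by offering it. Convexity then yields a weighted sum of payoffs that is low at all such outcomes. We consider the rule at which this weighted sum of continuation payoffs is highest, and show that the opponent's replies to it cannot deliver that sum.

\subsubsection{The value of a threat}\label{sec:threat}

\begin{lemma}\label{lem:threat}
For each player, $m_i\ge-\eps_iD-7K^2\eta$.
\end{lemma}

The proof uses rules that play $t_i$ against every plan but one, where they make a stable offer. It is the rigorous form of the calculation in Section \ref{sec:two}.

The theorem now follows. From any configuration, player $i$'s next revision arrives at rate $\mu_i$. His flow payoff until then is at least $-D$, and his continuation payoff at that time is at least $m_i$. So
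\[
\pi_i\ge-\eps_jD+\delta_jm_i\ge-(\eps_1+\eps_2)D-7K^2\eta .
\]
Since $\pi\in F$, we have $\pi_i\le-\pi_j$, and therefore $|\pi_i|\le(\eps_1+\eps_2)D+7K^2\eta$. Using $\eps_i\le r/\mu_j$ and returning to the original units gives part 2. \qed

\section{Extensions and robustness}\label{sec:ext}

\subsection{Other commitment technologies}\label{sec:rich}

A commitment might list several acceptable answers to a plan and let the opponent choose among them. It might also carry a message, on which the opponent can condition his reply. To cover such cases, give each player a finite set of commitments $s$, each with a \emph{menu} $\Gamma(s)\subseteq X$. Different commitments may have the same menu. Replies and configurations are defined as before.

\begin{proposition}\label{prop:menus}
Suppose that every menu of a player contains the graph of one of his rules, and that the graph of each of his rules is the menu of some commitment. Then Theorem \ref{th:main} holds unchanged. If the threat game has a saddle point in pure actions, it also holds when plans contain only pure actions.
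\end{proposition}

The last statement applies to both games of Section \ref{sec:two}. In those games, rules only need to observe actions.

\subsection{Stochastic games with transfers}

Let $\Omega$ be a finite set of states. In state $\omega$ the players face a finite game $u(\omega,\cdot)$ with $|u_i|\le M$. Each action also comes with the option of paying the opponent a flow $B$. At Poisson rate $q$ a new state is drawn from $p(\cdot\mid\omega,a)$, averaged over the current plans in the same way as payoffs. At each draw the rules expire, and play restarts from fixed constant rules that make no payments. A Markov strategy now depends on the state and on the opponent's rule.

Put $\beta=q/(r+q)$, and consider the discrete-time stochastic game $(u,p)$ with discount factor $\beta$ and payoffs normalized by $1-\beta$. Let $S(\omega)$ be the largest attainable sum of payoffs. Let $Z(\omega)$ be the value of the zero-sum version with stage payoff $\theta_2u_1-\theta_1u_2$.

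\begin{proposition}\label{prop:stoch}
Fix $r$, $q$, $\theta$ and $B\ge8M/(1-\beta)$. Markov perfect equilibria exist. If $K\to\infty$ and $N/K^2\to\infty$, the payoffs following a draw of $\omega$ converge, uniformly over equilibria, to
\[
\big(\theta_1S(\omega)+Z(\omega),\ \theta_2S(\omega)-Z(\omega)\big).
\]
\end{proposition}

With equal rates this is the cooperative-competitive value of \citet{kk}, in the dynamic form studied by \citet{sodomka}. No commitment here survives a change of state.

\section{A comparison to \citet{ap07} and \citet{lz}}\label{sec:comp}

\citet{ap07} reach the same solution by a different route, which they develop further in \citet{ap15}. Their players can offer contracts that govern all future play, and each may be a behavioral type. Reputation makes threats credible, and the contract makes agreement permanent. In our model both roles are played by the delay until the next revision, and this delay vanishes in the limit. The prediction therefore involves no prior over types. In exchange, we restrict attention to Markov strategies and assume that rules are observed. Neither theorem contains the other.

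\citet{lz} study a symmetric pricing duopoly, and assume that an indifferent seller does what his rival prefers. They prove that both sellers earn at least the competitive profit, and that one of them eventually earns close to the monopoly profit or more. Theorem \ref{th:main} determines both payoffs, in asymmetric as well as symmetric games, and it leaves tie-breaking unrestricted. The identification of the threat (Lemma \ref{lem:threat}) and the exclusion of deadlock (Lemma \ref{lem:dead}) have no counterpart in their paper. Their bounds, on the other hand, hold on coarse grids, where our theorem is silent.

\section{Final remarks}

When commitments can be rewritten often, their short duration removes the indeterminacy that they create in a one-shot game. What remains is the ability of each player to hurt the other at low cost to himself, weighted by how long he stays committed.

The result has limits. It concerns Markov equilibria, and the computations in \citet{lz} indicate that history-dependent strategies sustain many more payoffs. It uses a common discount rate, which keeps continuation payoffs inside $F$. It also uses the fact that, with two players, the reviser alone determines the state that his opponent will face. Finally, we do not know whether the requirement $N/K^2\to\infty$ can be weakened to $N/K\to\infty$.

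\section{Appendix}

Part A completes the proof of Theorem \ref{th:main}. Part B proves the extensions.

\subsection*{Part A: Proofs for the main result}

\subsubsection*{Proof of Lemma \ref{lem:exist}}

For $\lambda_1\in[0,1]$ and $\lambda_2=1-\lambda_1$, let $\Psi(\lambda_1)$ be the set of numbers
\[
\mu_1\lambda_1v_1-\mu_2\lambda_2v_2-\val(\mu_1\lambda_1u_1-\mu_2\lambda_2u_2)
\]
as $v$ ranges over the maximizers of $\lambda\cdot v$ on $F$. The correspondence $\Psi$ is bounded, has a closed graph, and takes nonempty intervals as values. By Assumption 1, no mixed action guarantees a player his highest payoff. Hence $\Psi(1)\subset(0,\infty)$ and $\Psi(0)\subset(-\infty,0)$.

The set where $\Psi$ has a nonnegative element and the set where it has a nonpositive element are closed and nonempty, and they cover $[0,1]$. They therefore intersect. At a common point $0\in\Psi(\lambda_1)$, and this point lies in $(0,1)$. \qed

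\subsubsection*{Proof of Theorem \ref{th:main}, part 1}

Let $\delta=\max_i\delta_i$. Consider the stochastic game with discount factor $\delta$ whose states are the pairs $(i,s_j)$ and one absorbing state with payoff zero. At $(i,s_j)$, player $i$ chooses a reply $(x,s_i)$ and the stage payoff is $\eps_iu(x)$. The next state is $(j,s_i)$ with probability $\delta_i/\delta$, and the absorbing state otherwise.

Every discounted stochastic game with finitely many states and actions has a stationary mixed strategy profile that is an equilibrium from every state \citep{fink}. The values of such a profile satisfy \eqref{eq:V} and \eqref{eq:W}. \qed

\subsubsection*{Proof of Lemma \ref{lem:rich}}

A probability vector with $n$ entries can be rounded to one with entries in $\frac1N\mathbb Z$, moving each entry by at most $1/N$. This changes the expectation of a function with range at most $D$ by at most $nD/(2N)$.
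\begin{enumerate}
\item For (a), write $v$ as the expected payoff of a distribution on $A$ and round the distribution. Assign the $N$ rounds to pure action profiles in the rounded proportions. Each player has at least four ways to fill the first two rounds with pure actions. Overwrite these rounds in three ways, using three different fillings for each player. The total error is at most $(|A|/2+2)D/N\le\eta$, because $|A|\ge4$.
\item For (b), \eqref{eq:norm} and the minimax theorem give player $i$ a mixed action under which $\mu_iu_i\ge\mu_ju_j$ against every mixed action of $j$. Let $t_i$ play its rounding in every round. Each payoff changes by at most $\eta$. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:offer}}

\begin{enumerate}
\item Part (a) follows from \eqref{eq:W}, since $V_i\ge m_i$.
\item If $j$ replies to $s$ with $(x,s')$, then $(x,s)$ is a reply to $s'$. So $V_i(s')\ge\eps_iu_i(x)+\delta_iW_i(s)$. Substitute this into \eqref{eq:W} and use $\eps_j+\delta_j\eps_i=1-\delta_1\delta_2$. The result is
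\[
W_i(s)\ge(1-\delta_1\delta_2)\ell(s)+\delta_1\delta_2W_i(s),
\]
which is (b).
\item If $U_j(z)>m_j$, then $z$ is the unique maximizer of $U_j$ on the graph of $\underline s_i[z]$. By (b), $W_i(\underline s_i[z])\ge u_i(z)$. Hence $U_i(z)\ge u_i(z)$. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:dead}}

In this proof only, subtract $m_i$ from player $i$'s payoffs, so that $m_1=m_2=0$. We use only \eqref{eq:V}, \eqref{eq:P}, Lemma \ref{lem:rich}(a) and Lemma \ref{lem:offer}, all of which are invariant under this shift. Each copy $z$ of $v$ has $u_i(z)\ge\gamma-\eta\ge2K\eta>0$ for both players. Suppose that two of the copies are not stable.

\begin{enumerate}
\item \emph{Setup.} If a copy has $U_j(z)>0$ for some $j$, Lemma \ref{lem:offer}(c) gives $U_i(z)\ge u_i(z)>0$, and then also $U_j(z)\ge u_j(z)$. So the two unstable copies have $U_1\le0$ and $U_2\le0$.

For each $i$, let $h_i$ be the largest number for which there are two outcomes with different $j$-coordinates, both satisfying $U_i\le0$ and $u_i\ge h_i$. Fix such a pair $Z_i$. The unstable copies show that $h_i\ge2K\eta$. Put
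\[
g_i=\frac{\eps_ih_i}{\delta_i\eps_j}=\frac{(r+\mu_i)h_i}{\mu_j}>0 .
\]

\item \emph{If the graph of a rule $s$ of player $i$ meets $Z_i$, then $\ell(s)\le-g_i$.}

For $z\in Z_i\cap\Gamma(s)$, Lemma \ref{lem:offer}(a) gives
\[
0\ge U_i(z)\ge\eps_ih_i+\delta_iW_i(s)\ge\eps_ih_i+\delta_i\eps_j\ell(s).
\]

\item \emph{If $U_j(x)>0$, then $u_i(x)\le-g_i$.}

Choose $z\in Z_i$ with $z_j\ne x_j$. Since $U_i(z)\le0<u_i(z)$, Lemma \ref{lem:offer}(c) implies $U_j(z)\le0$. The graph of $s=\underline s_i[z][x]$ contains $z$ and $x$, and $x$ is its only point with $U_j>0$. So $\ell(s)=u_i(x)$, and step 2 applies.

\item \emph{Let $w_i=\max_sW_i(s)$. Then $w_i\ge\eps_ig_i/\delta_i$.}

Fix $z\in Z_i$. For any plan $x_i$, apply step 2 to the constant rule $x_i$ overwritten by $z$. Some outcome on its graph has $u_i\le-g_i$. That outcome is not $z$, so its $i$-coordinate is $x_i$. As $x_i$ was arbitrary, player $j$ has a rule $s_j$ with $u_i\le-g_i$ on its whole graph. By \eqref{eq:V},
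\[
0\le V_i(s_j)\le-\eps_ig_i+\delta_iw_i .
\]

\item \emph{Define the linear function
\[
\varphi(v')=\frac{v_1'}{\mu_1h_1}+\frac{v_2'}{\mu_2h_2}.
\]
If $v'\in F$ and $\varphi(v')>0$, then $v_i'>-g_i$ for both players.}

Suppose instead that $v_i'\le-g_i$. Since $v_i\ge\gamma>2\eta$, the segment from $v'$ to $v$ contains a point $v''\in F$ with $v_i''=-g_i+2\eta$. The function $\varphi$ is positive at both ends of the segment, so $\varphi(v'')>0$. Using $h_1,h_2\ge2K\eta$ and $r=(\mu_1+\mu_2)/K$, we obtain
\[
v_j''>\frac{h_j}{\mu_i}\Big(r+\mu_i-\frac{2\eta\mu_j}{h_i}\Big)
\ge\frac{h_j}{\mu_i}\Big(r+\mu_i-\frac{\mu_j}{K}\Big)
=h_j+\frac{h_j}{K}\ge h_j+2\eta .
\]
The copies of $v''$ therefore have $u_j>h_j$ and $u_i>-g_i$. They have different $i$-coordinates, so by maximality of $h_j$ one of them has $U_j>0$. This contradicts step 3.

\item \emph{Conclusion.} Let $\Phi$ be the maximum of $\varphi(P(s))$ over the rules of both players. Since $V_1,V_2\ge0$, step 4 gives
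\[
\Phi\ge\frac{w_i}{\mu_ih_i}>0\qquad\text{for }i=1,2 .
\]
Let the maximum be attained at a rule $s$ of player $i$. By \eqref{eq:P}, $\Phi\le\eps_j\E\,\varphi(u(x))+\delta_j\Phi$. So some outcome $x$ that $j$ selects against $s$ has $\varphi(u(x))\ge\Phi>0$.

By step 5, $u_1(x)>-g_1$ and $u_2(x)>-g_2$. By step 3, $U_1(x)\le0$ and $U_2(x)\le0$. In particular $V_j(s)=U_j(x)\le0$. Moreover, $x\in\Gamma(s)$, so
\[
0\ge U_i(x)>-\eps_ig_i+\delta_iW_i(s),
\]
and step 4 gives $W_i(s)<w_i$. Thus
\[
\Phi=\varphi(P(s))\le\frac{W_i(s)}{\mu_ih_i}<\frac{w_i}{\mu_ih_i}\le\Phi,
\]
a contradiction. \qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:threat}}

We use the normalization \eqref{eq:norm} and treat player 1; the argument for player 2 is symmetric. Since $r\le\min\{\mu_1,\mu_2\}$, we have
\begin{equation}\label{eq:K}
K\ge2,\qquad \frac1{\eps_2}\le K,\qquad \frac{\mu_1+\mu_2}{\mu_1}\le K,\qquad \frac{\mu_2}{\mu_1\eps_2}\le2K .
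\end{equation}
Let $T$ be the constant rule $t_1$ from Lemma \ref{lem:rich}(b). Put
\[
Y=\Gamma(T),\qquad R=V_2(T)\ge m_2,\qquad b=\min_{y\in Y}\ \max\{W_1(s):y\in\Gamma(s)\}.
\]

\begin{enumerate}
\item \emph{It suffices to show that $\max\{m_1,b\}\ge-7K^2\eta$.}

By the definition of $b$,
\begin{equation}\label{eq:b}
U_1(y)\ge\eps_1u_1(y)+\delta_1b\qquad\text{for all }y\in Y .
\end{equation}
The graph of every rule of player 2 meets $Y$. Hence $m_1\ge-\eps_1D+\delta_1b$.

\item \emph{If $v\in F$ and $v_2\ge R+\gamma$, then $v_1\le\max\{m_1+\gamma,\ b+\eta\}$.}

Suppose $v_1>m_1+\gamma$. By Lemma \ref{lem:dead}, $v$ has two stable copies $z$ and $z'$. We have $U_2(z)\ge u_2(z)\ge R+\gamma-\eta>R$, while $U_2\le R$ on $Y$. So player 2 selects $z$ against $T[z]$, and Lemma \ref{lem:offer}(b) gives $W_1(T[z])\ge v_1-\eta$. The same holds for $z'$. Since $z_2\ne z_2'$, each point of $Y$ lies on the graph of $T[z]$ or of $T[z']$. Hence $b\ge v_1-\eta$.

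\item \emph{Player 2's reply to the threat.} Among the replies $(y,s_2)$ that she uses against $T$, fix one with the lowest $u_1(y)$. Write $P=P(s_2)=(V_1(s_2),W_2(s_2))\in F$. By \eqref{eq:V}, Lemma \ref{lem:offer}(b) and \eqref{eq:b},
\begin{gather}
R=\eps_2u_2(y)+\delta_2P_2,\qquad b\ge W_1(T)\ge u_1(y),\label{eq:R}\\
P_1\ge m_1,\qquad P_1\ge U_1(y)\ge\eps_1u_1(y)+\delta_1b .\label{eq:P1}
\end{gather}
Put $e=-\eps_2u_2(y)-\gamma$.

\item \emph{The case $e<0$.} Here $u_2(y)>-\gamma/\eps_2$. By \eqref{eq:R}, Lemma \ref{lem:rich}(b) and \eqref{eq:K},
\[
b\ge u_1(y)\ge-\frac{\mu_2}{\mu_1\eps_2}\gamma-\frac{\mu_1+\mu_2}{\mu_1}\eta\ge-6K^2\eta-K\eta\ge-7K^2\eta .
\]

\item \emph{The case $e\ge0$: choosing an offer.} By \eqref{eq:R}, $R+\gamma=\delta_2P_2-e$. If $R+\gamma\le0$, step 2 with $v=0$ gives $\max\{m_1,b\}\ge-\gamma$, and we are done.

Otherwise $P_2>0$, and $v=(\delta_2-e/P_2)P$ is a convex combination of $0$ and $P$. So $v\in F$ and $v_2=R+\gamma$. Since $P_1\le-P_2$, we also have $v_1\ge\delta_2P_1+e$. By step 2, one of the following holds:
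\[
\text{(i)}\ \ m_1+\gamma\ge\delta_2P_1+e,\qquad\qquad\text{(ii)}\ \ b+\eta\ge\delta_2P_1+e .
\]

\item \emph{Alternative (i).} By \eqref{eq:P1}, $m_1+\gamma\ge\delta_2m_1$. Hence $m_1\ge-\gamma/\eps_2\ge-3K^2\eta$.

\item \emph{Alternative (ii).} By \eqref{eq:P1} and the definition of $e$,
\[
(1-\delta_1\delta_2)\,b\ge\delta_2\eps_1u_1(y)-\eps_2u_2(y)-\gamma-\eta .
\]
Note that $\delta_2\eps_1=\eps_2\mu_1/(r+\mu_2)$. Lemma \ref{lem:rich}(b) therefore gives
\[
\delta_2\eps_1u_1(y)\ge\eps_2\delta_1u_2(y)-\frac{r(\mu_1+\mu_2)}{(r+\mu_1)(r+\mu_2)}\,\eta\ge\eps_2u_2(y)-\eta ,
\]
where the last inequality uses $u_2(y)\le0$, a consequence of $e\ge0$. So $(1-\delta_1\delta_2)b\ge-\gamma-2\eta$. Finally, $1-\delta_1\delta_2\ge\eps_2\ge1/K$, and thus $b\ge-K(3K+2)\eta\ge-7K^2\eta$. \qed
\end{enumerate}

\subsection*{Part B: Proofs for the extensions}

\subsubsection*{Proof of Proposition \ref{prop:menus}}

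\begin{enumerate}
\item Equations \eqref{eq:V}, \eqref{eq:W} and \eqref{eq:P}, and the existence proof, hold with commitments in place of rules. Take all maxima and minima over commitments, and identify each rule with one commitment whose menu is its graph.
\item The value $V_i(s_j)=\max_{x\in\Gamma(s_j)}U_i(x)$ is monotone in the menu, and every menu contains the graph of a rule. So $m_i$ is attained at a rule $\underline s_j$.
\item Every commitment constructed in the proofs of Lemmas \ref{lem:offer}--\ref{lem:threat} is a rule. The only property required of an arbitrary commitment is in step 1 of the proof of Lemma \ref{lem:threat}: each menu of player 2 must meet $Y$. This holds because the menu contains the graph of a rule.
\item For the last statement, note that the copies in Lemma \ref{lem:rich}(a) use only pure actions. When the threat game has a pure saddle point, so does the plan $t_i$. \qed
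\end{enumerate}

\subsubsection*{Proof of Proposition \ref{prop:stoch}}

Existence follows as in Theorem \ref{th:main}. The auxiliary stochastic game now has states $(\omega,i,s_j)$, together with one state for each $\omega$ in which the default rules are in force. Fix an equilibrium, and let $\kappa(\omega)$ be its payoff vector just after a draw of $\omega$.

\begin{enumerate}
\item A player who always uses constant rules without payments earns at least $-M$. Payments cancel in the sum, so $|\kappa_1+\kappa_2|\le2M$. Hence $-M\le\kappa_i\le3M$.

\item Until the next draw, the players in state $\omega$ are playing the game of Section 2 with discount rate $r+q$. The stage payoff is
\[
G(\omega,a)=(1-\beta)u(\omega,a)+\beta\sum_{\omega'}p(\omega'\mid\omega,a)\,\kappa(\omega'),
\]
plus $1-\beta$ times the net payments. The equilibrium restricts to an equilibrium of this game. By step 1, $|G_i|\le3M$ and $|G_1+G_2|\le2M$.

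\item Define
\[
\hat S(\omega)=\max_a\,(G_1+G_2)(\omega,a),\qquad \hat Z(\omega)=\val\big(\theta_2G_1(\omega,\cdot)-\theta_1G_2(\omega,\cdot)\big),
\]
and put $\hat\nu=(\theta_1\hat S+\hat Z,\ \theta_2\hat S-\hat Z)$. Then $|\hat\nu_i|\le5M$. Since $(1-\beta)B\ge8M$, the point $\hat\nu(\omega)$ is feasible: play a profile that maximizes the sum, and let one player pay with a suitable probability. Paying is dominated in the threat game, so it does not affect the value. Thus $\hat\nu(\omega)$ satisfies Definition \ref{def:nash} with $\lambda=(\frac12,\frac12)$.

\item The payoff range of these games is at most $6M+2B$, whatever the equilibrium. By Theorem \ref{th:main}, $|\kappa_i(\omega)-\hat\nu_i(\omega)|\le\zeta$ for all $i$ and $\omega$, where $\zeta\to0$ uniformly over equilibria. In the supremum norm,
\[
\|\kappa_1+\kappa_2-\hat S\|\le2\zeta,\qquad \|\theta_2\kappa_1-\theta_1\kappa_2-\hat Z\|\le\zeta .
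\]

\item The function $\hat S$ is the image of $\kappa_1+\kappa_2$ under the Bellman operator for the sum of payoffs. The function $\hat Z$ is the image of $\theta_2\kappa_1-\theta_1\kappa_2$ under the value operator of the zero-sum stochastic game. Both operators are $\beta$-contractions, with fixed points $S$ and $Z$ \citep{shapley53}. Hence
\[
\|\kappa_1+\kappa_2-S\|\le\frac{2\zeta}{1-\beta},\qquad \|\theta_2\kappa_1-\theta_1\kappa_2-Z\|\le\frac{\zeta}{1-\beta}.
\]
Solving for $\kappa_1$ and $\kappa_2$ shows that each is within $3\zeta/(1-\beta)$ of the stated limit. \qed
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem[Abreu and Pearce(2007)]{ap07}
D.~Abreu and D.~Pearce. Bargaining, reputation, and equilibrium selection in repeated games with contracts. \emph{Econometrica}, 75:653--710, 2007.

\bibitem[Abreu and Pearce(2015)]{ap15}
D.~Abreu and D.~Pearce. A dynamic reinterpretation of Nash bargaining with endogenous threats. \emph{Econometrica}, 83:1641--1655, 2015.

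\bibitem[Aumann and Sorin(1989)]{as}
R.~J. Aumann and S.~Sorin. Cooperation and bounded recall. \emph{Games and Economic Behavior}, 1:5--39, 1989.

\bibitem[Barasz et~al.(2014)]{barasz}
M.~Barasz, P.~Christiano, B.~Fallenstein, M.~Herreshoff, P.~LaVictoire, and E.~Yudkowsky. Robust cooperation in the prisoner's dilemma: Program equilibrium via provability logic. arXiv:1401.5577, 2014.

\bibitem[Binmore et~al.(1986)]{brw}
K.~Binmore, A.~Rubinstein, and A.~Wolinsky. The Nash bargaining solution in economic modelling. \emph{RAND Journal of Economics}, 17:176--188, 1986.

\bibitem[Bolt and Houba(1998)]{bh}
W.~Bolt and H.~Houba. Strategic bargaining in the variable threat game. \emph{Economic Theory}, 11:57--77, 1998.

\bibitem[Busch and Wen(1995)]{bw}
L.-A. Busch and Q.~Wen. Perfect equilibria in a negotiation model. \emph{Econometrica}, 63:545--565, 1995.

\bibitem[Fink(1964)]{fink}
A.~M. Fink. Equilibrium in a stochastic $n$-person game. \emph{Journal of Science of the Hiroshima University, Series A-I}, 28:89--93, 1964.

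\bibitem[Kalai and Kalai(2013)]{kk}
A.~Kalai and E.~Kalai. Cooperation in strategic games revisited. \emph{Quarterly Journal of Economics}, 128:917--966, 2013.

\bibitem[Kalai et~al.(2010)]{kkls}
A.~T. Kalai, E.~Kalai, E.~Lehrer, and D.~Samet. A commitment folk theorem. \emph{Games and Economic Behavior}, 69:127--137, 2010.

\bibitem[Lagunoff and Matsui(1997)]{lm}
R.~Lagunoff and A.~Matsui. Asynchronous choice in repeated coordination games. \emph{Econometrica}, 65:1467--1477, 1997.

\bibitem[Lamba and Zhuk(2022)]{lz}
R.~Lamba and S.~Zhuk. Pricing with algorithms. arXiv:2205.04661, 2022.

\bibitem[Levine(2023)]{levine}
D.~K. Levine. Efficiently breaking the folk theorem by reliably communicating long term commitments. Working paper, 2023.

\bibitem[Maskin and Tirole(1988)]{mt}
E.~Maskin and J.~Tirole. A theory of dynamic oligopoly, II: Price competition, kinked demand curves, and Edgeworth cycles. \emph{Econometrica}, 56:571--599, 1988.

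\bibitem[Miller and Watson(2013)]{mw}
D.~A. Miller and J.~Watson. A theory of disagreement in repeated games with bargaining. \emph{Econometrica}, 81:2303--2350, 2013.

\bibitem[Myerson(1991)]{myerson}
R.~B. Myerson. \emph{Game Theory: Analysis of Conflict}. Harvard University Press, 1991.

\bibitem[Nash(1953)]{nash}
J.~Nash. Two-person cooperative games. \emph{Econometrica}, 21:128--140, 1953.

\bibitem[Pei(2025)]{pei}
H.~Pei. Commitment, conflict, and status quo in bargaining. arXiv:2503.01053, 2025.

\bibitem[Rubinstein(1982)]{rubinstein}
A.~Rubinstein. Perfect equilibrium in a bargaining model. \emph{Econometrica}, 50:97--109, 1982.

\bibitem[Salcedo(2015)]{salcedo}
B.~Salcedo. Pricing algorithms and tacit collusion. Working paper, 2015.

\bibitem[Shaked and Sutton(1984)]{ss}
A.~Shaked and J.~Sutton. Involuntary unemployment as a perfect equilibrium in a bargaining model. \emph{Econometrica}, 52:1351--1364, 1984.

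\bibitem[Shapley(1953)]{shapley53}
L.~S. Shapley. Stochastic games. \emph{Proceedings of the National Academy of Sciences}, 39:1095--1100, 1953.

\bibitem[Shapley(1969)]{shapley69}
L.~S. Shapley. Utility comparison and the theory of games. In \emph{La D\'ecision}, pages 251--263. CNRS, 1969.

\bibitem[Sodomka et~al.(2013)]{sodomka}
E.~Sodomka, E.~Hilliard, M.~Littman, and A.~Greenwald. Coco-Q: Learning in stochastic games with side payments. In \emph{Proceedings of the 30th International Conference on Machine Learning}, 2013.

\bibitem[Tennenholtz(2004)]{tennenholtz}
M.~Tennenholtz. Program equilibrium. \emph{Games and Economic Behavior}, 49:363--373, 2004.

\bibitem[van Damme et~al.(1990)]{vsw}
E.~van Damme, R.~Selten, and E.~Winter. Alternating bid bargaining with a smallest money unit. \emph{Games and Economic Behavior}, 2:188--201, 1990.

\bibitem[Wolitzky(2011)]{wolitzky}
A.~Wolitzky. Indeterminacy of reputation effects in repeated games with contracts. \emph{Games and Economic Behavior}, 73:595--607, 2011.

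\end{thebibliography}

\end{document}
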